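\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\L{\mathcal L}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bk{\mathbf k}

\title[A simply connected stable self-shrinker]{A simply connected stable self-shrinker in higher codimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a properly embedded self-shrinker in $\R^7$ diffeomorphic to $\mathbb{CP}^2$ minus a point, and prove that it is $F$-stable in $\R^7$ and in every larger Euclidean space. Hence the Colding--Minicozzi classification of stable self-shrinkers does not extend to higher codimension, even for simply connected submanifolds.
\end{abstract}
\maketitle

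\section{Introduction}

Consider an immersion $X:M^n\to\R^{n+m}$ with second fundamental form $B$ and mean curvature vector $H$. Write $(\cdot)^T$ and $(\cdot)^N$ for tangential and normal parts. We call $M$ a \emph{self-shrinker} if
\begin{equation}\label{ss}
H=-X^N .
\end{equation}
Then $\sqrt{-2t}\,M$, $t<0$, moves by mean curvature. By Huisken's monotonicity formula \cite{H}, such solutions model the singularities of the flow. For the graph of a map $u$ with values in $\R^m$, equation \eqref{ss} becomes
\begin{equation}\label{sys}
g^{ij}u_{ij}=-u+x\cdot Du,\qquad g_{ij}=\delta_{ij}+u_i\cdot u_j .
\end{equation}

Self-shrinkers are the critical points of $\int_M\rho$, where $\rho=e^{-|X|^2/2}$. The second variation along a normal field $W$ is
$$Q(W)=\int_M\Big(|\nabla W|^2-\sum_{i,j}\langle B_{ij},W\rangle^2-|W|^2\Big)\rho=-\int_M\langle W,LW\rangle\rho .$$
For constant vectors $V$ and skew-symmetric matrices $\Omega$, the operator $L$ satisfies
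\begin{equation}\label{eig}
LH=2H,\qquad LV^N=V^N,\qquad L(\Omega X)^N=0 .
\end{equation}
The fields $H$ and $V^N$ only move a singularity in time and space. One calls $M$ \emph{$F$-stable} if $Q(W)\geq0$ for every $W$ in the weighted space $H^1$ which is orthogonal in $L^2(\rho)$ to $H$ and to all $V^N$. The notion is due to Colding and Minicozzi \cite{CM}. For this form of it, and for \eqref{eig}, in arbitrary codimension, see \cite{ALW,LL,LZ}. The $F$-stable self-shrinkers are the linear candidates for singularities that survive perturbation of the initial data.

Let us recall what is known. In codimension one, entire graphical self-shrinkers are hyperplanes, by Ecker--Huisken \cite{EH} and L. Wang \cite{W}. Colding and Minicozzi \cite{CM} proved that hyperplanes and round spheres are the only complete embedded $F$-stable examples with polynomial volume growth. This is the basis of the theory of generic singularities.

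In higher codimension, Smoczyk \cite{S} studied self-shrinkers whose principal normal $H/|H|$ is parallel. Ding and Wang \cite{DW} proved Bernstein type theorems and a sharp growth estimate for \eqref{sys}; see also \cite{DXY}. Andrews, Li and Wei \cite{ALW} showed that spheres and planes are the only $F$-stable self-shrinkers with parallel principal normal. Lee and Lue \cite{LL} proved the instability of nontrivial products and of Anciaux's examples. Li and Zhang \cite{LZ} proved it for closed Lagrangian self-shrinkers with $b_1\geq2$. Colding and Minicozzi \cite{CM2} bounded the entropy and the codimension of closed stable surfaces.

The closest work to ours is by Braxton, Lee and Zhu \cite{BLZ}. They proved that the explicit Lagrangian M\"obius band in $\R^4$ found by Lee and Wang \cite{LW} is $F$-stable. It models the reversal of a real blow-up. Stable Lagrangian surfaces, including the oriented ones, are studied further by T.-K. Lee and Y.-I. Lee \cite{LeLe}. As far as we know, planes and round spheres have remained the only known smooth orientable $F$-stable self-shrinkers, in any dimension and codimension. One may therefore ask whether the classification of \cite{CM} persists under orientability, or at least under simple connectivity. We show that it does not.

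Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary quaternions. Let $\Phi(g)=g\bi\bar g$ be the Hopf map from $\S^3$ to $\S^2$.

\begin{thm}\label{thm1}
There is a smooth, properly embedded self-shrinker $M^4\subset\R^7$ with the following properties.

\noindent (i) $M$ is diffeomorphic to $\mathbb{CP}^2$ minus a point. In particular it is simply connected. Its mean curvature vector vanishes nowhere.

\noindent (ii) $M$ is the union of the sphere $\{0\}\times f(0)\S^2$ and the graph of a solution
$$u(x)=f(|x|)\,\Phi(x/|x|)$$
of \eqref{sys} on $\R^4\setminus\{0\}$. The function $f$ is increasing and convex, with $0<f(0)^2<2-\sqrt2$. Moreover $f(r)=\beta r+O(1/r)$ at infinity, where $1/2<\beta^2\leq5/4$.
\end{thm}

\begin{thm}\label{thm2}
The self-shrinker constructed for Theorem \ref{thm1} is $F$-stable as a submanifold of $\R^{4+m}$, for every $m\geq3$.
\end{thm}

Under the flow $\sqrt{-2t}\,M$, a two-sphere with normal Euler number $\pm1$ collapses to a point, and the limit at $t=0$ is an entire Lipschitz graph. So $M$ models a complex blow-down. It is the analogue for mean curvature flow of the Ricci soliton of Feldman, Ilmanen and Knopf \cite{FIK}, whose linear stability was shown by Naff and Ozuch \cite{NO}. It also shows that, in the theorem of \cite{ALW}, a parallel principal normal cannot be replaced by $H\neq0$.

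The stability in Theorem \ref{thm2} is linear, as in \cite{BLZ}. We do not prove nonlinear stability, and we do not exclude a square integrable Jacobi field of the form $p(|x|)H$. Since $u$ is discontinuous at the origin, our results do not bear on the Bernstein problem for entire graphs.

The Hopf ansatz goes back to Lawson and Osserman \cite{LO}. It was used for smooth minimal graphs in \cite{DY} and for self-expanders in \cite{Lee}. Our solution is not explicit, and we find it by shooting, in the spirit of \cite{A}. The main tool is an angle $\psi$ which measures the deviation from the coassociative submanifolds of Harvey and Lawson \cite{HL}. The shooting procedure forces $\psi$ to be monotone and selects a solution that is stable under symmetric variations. The resulting inequalities are strong enough to control all other variations by hand.

Section 2 reduces the system to ordinary differential equations, and Section 3 proves Theorem \ref{thm1}. In Section 4 we separate variables in the second variation. Section 5 contains the proof of Theorem \ref{thm2}.

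\section{The self-shrinking system with Hopf symmetry}

Let $(r(t),f(t))$ be a unit speed plane curve with $r,f>0$, and put
$$X(t,g)=\big(rg,\ f\Phi(g)\big),\qquad g\in\S^3 .$$
A prime denotes $d/dt$. Throughout the paper we use the notation
\begin{gather*}
(c,s)=(\cos\alpha,\sin\alpha)=(r',f'),\qquad \kappa=\alpha',\\
b=\sqrt{r^2+4f^2},\qquad (C,S)=(\cos\gamma,\sin\gamma)=(2f/b,\ r/b),\\
k=fc-rs,\qquad P=rc+fs,\qquad R=|X|=\sqrt{k^2+P^2}.
\end{gather*}
Then
\begin{equation}\label{der}
k'=-\kappa P,\qquad P'=1+\kappa k,\qquad (R^2)'=2P,\qquad \gamma'=2k/b^2 .
\end{equation}

Let $D_1,D_2,D_3$ be the left invariant fields $g\bi,g\bj,g\bk$ on $\S^3$. Set $\epsilon_2=g\bj$, $\epsilon_3=g\bk$, $\hat\epsilon_2=-g\bk\bar g$ and $\hat\epsilon_3=g\bj\bar g$. The index $a$ takes the values $2,3$. We have $D_1\Phi=0$ and $D_a\Phi=2\hat\epsilon_a$. Hence
$$e_0=X'=(cg,s\Phi),\qquad e_1=\frac{D_1X}r=(g\bi,0),\qquad e_a=\frac{D_aX}b=(S\epsilon_a,C\hat\epsilon_a)$$
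form an orthonormal tangent frame, and
$$\nu=(-sg,c\Phi),\qquad \nu_a=(-C\epsilon_a,S\hat\epsilon_a)$$
form an orthonormal normal frame. Differentiating the normal frame, we find that the nonzero components of $B$ are
\begin{equation}\label{B}
\begin{gathered}
B_{00}=\kappa\nu,\qquad B_{11}=\frac sr\,\nu,\qquad B_{22}=B_{33}=\frac{rs-4fc}{b^2}\,\nu,\\
B_{0a}=-\frac{2k}{b^2}\,\nu_a,\qquad B_{12}=\frac Cb\,\nu_3,\qquad B_{13}=-\frac Cb\,\nu_2 .
\end{gathered}
\end{equation}
Up to skew-symmetry, the nonzero coefficients of the normal connection are
\begin{equation}\label{conn}
\langle\nabla_{e_a}\nu,\nu_a\rangle=\frac{2P}{b^2},\qquad \langle\nabla_{e_1}\nu_2,\nu_3\rangle=\frac{1+S^2}{r}.
\end{equation}
Since $X^N=k\nu$, equation \eqref{ss} reads
\begin{equation}\label{ode}
\kappa+\frac sr+\frac{2(rs-4fc)}{b^2}=-k .
\end{equation}
We need two other forms of it. The first concerns the angle $\psi=2\gamma-\alpha$. By \eqref{der}, equation \eqref{ode} is equivalent to
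\begin{equation}\label{psi}
\psi'+\frac{\sin\psi}{r}=k .
\end{equation}

For the second, assume $c>0$. Regard $y=f^2$ as a function of $\tau=r^2$, and set
$$w=y_\tau,\qquad \xi=\frac\tau y,\qquad \eta=\xi w,\qquad A=y-\tau w=y(1-\eta),\qquad \delta=s^2-2S^2 .$$
Directly from the definitions,
\begin{equation}\label{id}
\begin{gathered}
c^2=\frac1{1+\eta w},\qquad S^2=\frac{\xi}{4+\xi},\qquad w=\frac{\tan\alpha}{2\tan\gamma},\qquad \eta=2\tan\alpha\tan\gamma,\\
k=\frac{cA}f,\qquad P=rc(1+w),\qquad b^2\sin\psi=rfc\,(4-4w+\eta).
\end{gathered}
\end{equation}
Define $G=2-2w-A+(1+w)\delta$. Multiplying \eqref{ode} by $f/c$ gives
\begin{equation}\label{N}
\frac{f\kappa}c=2-w-A-2S^2(1+w)=G+wc^2(1-\eta).
\end{equation}
Differentiating $w=(f/r)\tan\alpha$, we see that this is equivalent to
\begin{equation}\label{w}
2\tau c^2w_\tau=G .
\end{equation}
We also have $A_\tau=-\tau w_\tau$ and $\tau\xi_\tau=\xi(1-\eta)$. As a function of $(\xi,w)$, the quantity $\delta$ satisfies $\xi\delta_\xi=s^2c^2-2S^2C^2$ and $\delta_w=2\eta c^4$. Therefore
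\begin{equation}\label{G}
\tau G_\tau=\frac{\tau-\Gamma}{2c^2}\,G+\frac{(1-\eta)(1+w)}4\big(\sin^22\alpha-2\sin^22\gamma\big),
\end{equation}
where $\Gamma=2-\delta-2\eta(1+w)c^4$. Note that $\Gamma\leq4$ when $w\geq0$.

\section{An asymptotically conical solution}

Equation \eqref{w} is of Briot--Bouquet type at $\tau=0$. Indeed, there the derivative of $G/(2c^2)$ with respect to $w$ equals $-1$. So for each $\sigma>0$ it has a unique solution that is analytic near $\tau=0$ and has $y(0)=\sigma$. This solution depends analytically on $\sigma$, and
\begin{equation}\label{init}
w(0)=1-\frac\sigma2,\qquad G(0)=0,\qquad 4\sigma w_\tau(0)=(1+w(0))\Big(w(0)^2-\frac12\Big).
\end{equation}
We normalize $t=0$ at $r=0$.

For $0<\sigma<2$, let $[0,\tau_\sigma)$ be the maximal interval on which the solution exists with $w>0$ and $A>0$. On it we have $k>0$, $\gamma'>0$ and $\eta<1$. By \eqref{psi}, $\psi'(0)=k(0)/2>0$, and $\psi$ cannot return to zero. So \eqref{id} gives, for $0<\tau<\tau_\sigma$,
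\begin{equation}\label{reg}
0<\alpha<2\gamma,\qquad \alpha+\gamma<\frac\pi2,\qquad w<1+\frac\eta4<\frac54 .
\end{equation}
Thus $w$ is bounded and $y\geq\sigma$. If $\tau_\sigma$ is finite, the solution continues past $\tau_\sigma$, and exactly one of $w$ and $A$ vanishes there. Let $I_w$ and $I_A$ be the corresponding disjoint sets of parameters $\sigma\in(0,2)$.

\begin{lemma}\label{lemG}
If $G<0$ somewhere in $(0,\tau_\sigma)$, then $\sigma\in I_w$ and $G(\tau_\sigma)<0$.
\end{lemma}
\begin{proof}
Let $\Sigma=\sin2\alpha-\sqrt2\sin2\gamma$. The last term of \eqref{G} has the sign of $\Sigma$. We first claim that $\Sigma'<0$ at any point where $\Sigma=0$ and $G\leq0$.

At such a point $\sin2\alpha>\sin2\gamma$, so $\gamma<\alpha$ by \eqref{reg}. Also $\alpha<\pi/4$, since otherwise \eqref{reg} gives $\pi/4<2\gamma<\pi/2$ and $\Sigma<0$. By \eqref{id}, the inequality $w_\tau\leq0$ means $\alpha'/\sin2\alpha\leq\gamma'/\sin2\gamma$, that is, $\alpha'\leq\sqrt2\gamma'$. Hence
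$$\Sigma'\leq2\sqrt2\,\gamma'(\cos2\alpha-\cos2\gamma)<0 ,$$
which proves the claim.

Now take a component of $\{G<0\}$, with left endpoint $\tau_0\geq0$. Then $G(\tau_0)=0$. If $\Sigma\geq0$ on this component, \eqref{G} would force $G\geq0$ just after $\tau_0$. For $\tau_0>0$ this is Gronwall's inequality. For $\tau_0=0$ it follows from $\Gamma(0)=2$, which makes $G_\tau>0$ wherever $G<0$ near $0$.

So there is a point where $G<0$ and $\Sigma<0$. By the claim and \eqref{G}, both inequalities persist on the rest of $(0,\tau_\sigma)$. If $\tau_\sigma$ is finite, \eqref{G} also gives $G(\tau_\sigma)<0$. In this range $A$ increases, so $\sigma\notin I_A$. If $\tau_\sigma=\infty$, then $G$ is negative and eventually decreasing by \eqref{G}. Then \eqref{w} contradicts $w>0$.
\end{proof}

\begin{lemma}\label{leminf}
If $\tau_\sigma=\infty$, then $G\geq0$, $w$ is nondecreasing and $A$ is nonincreasing. The limit $A_\infty$ is positive, and $y=w_\infty\tau+A_\infty+O(1/\tau)$.
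\end{lemma}
\begin{proof}
The first assertions follow from Lemma \ref{lemG}. We have $1-\eta=A/y\leq A/(w(0)\tau)$. So \eqref{G} gives, for some $K>0$ and all $\tau\geq8$,
$$\tau G_\tau\geq\frac\tau4\Big(G-\frac{KA}{\tau^2}\Big).$$
The function $A/\tau^2$ decreases. If $G>KA/\tau^2$ at one such point, then $G$ increases from there on, and $w$ is unbounded by \eqref{w}. This is impossible, so $G\leq KA/\tau^2$ for $\tau\geq8$. Hence $0\leq-A_\tau=\tau w_\tau=G/(2c^2)\leq2KA/\tau^2$, and the lemma follows by integration.
\end{proof}

\begin{lemma}\label{lempsi}
If $\psi'<0$ somewhere in $(0,\tau_\sigma)$, then $\sigma\in I_A$.
\end{lemma}
\begin{proof}
Put
$$\Theta=\frac{4Pr}{cb^2}=\frac{4(\xi+\eta)}{4+\xi}.$$
It increases whenever $\alpha$ and $\gamma$ both increase. At a zero of $\psi'$ we have $\kappa=4k/b^2$ and $\sin\psi=rk$. Differentiating \eqref{psi} there gives
$$\psi''=-\kappa P+\frac{ck}r=\frac{ck}r(1-\Theta).$$
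Consider a component of $\{\psi'<0\}$. Its left endpoint is positive, and $\Theta\geq1$ there. On the component $\kappa>2\gamma'>0$, so $\Theta$ increases strictly. Hence $\psi'$ never vanishes again. In particular $\alpha$ keeps increasing, and $\sigma\notin I_w$.

On this component we also have $k'<-\Theta ck/r$. If $\tau_\sigma=\infty$, this implies $rk\to0$. But $rk=cA\sqrt\xi$ has a positive limit by Lemma \ref{leminf}. So $\sigma\in I_A$.
\end{proof}

\begin{lemma}\label{lemopen}
The sets $I_w$ and $I_A$ are open, and $\tau_\sigma$ is continuous on $I_w$. The set $I_w$ contains $(2-\sqrt2,2)$, and $I_A$ contains all small $\sigma$.
\end{lemma}
\begin{proof}
If $\sigma\in I_w$, then $G<0$ somewhere, so $w$ crosses zero transversally by Lemma \ref{lemG}. If $\sigma\in I_A$, then at $\tau_\sigma$ we have $\xi=1/w$ and $G=w(5-4w)/(1+4w)$. Here $w\neq5/4$, since otherwise the solution would coincide with the solution $y=5\tau/4$. So $A$ crosses zero transversally. This proves openness and continuity. If $2-\sqrt2<\sigma<2$, then $w_\tau(0)<0$ by \eqref{init}, and Lemma \ref{lemG} applies.

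To treat small $\sigma$, divide $r$ and $f$ by $\sqrt\sigma$. The rescaled solution has $y(0)=1$. It satisfies \eqref{w} with $A$ replaced by $\sigma A$ in $G$, and \eqref{psi} with right side $\sigma k$. It depends analytically on $\sigma$ up to $\sigma=0$.

At $\sigma=0$ we get $\psi\equiv0$, that is, $w=4/(4-\xi)$. This integrates to the Harvey--Lawson profile
$$f\,(4f^2-5r^2)^2=16 .$$
It is defined for all $\tau\geq0$, with $w>0$ and $A=(4y-5\tau)/(4-\xi)>0$. Also $A\to0$, so $rk\to0$ at infinity.

Along this profile, $\psi_1=\partial_\sigma\psi|_{\sigma=0}$ solves $\psi_1'+\psi_1/r=k$ and is positive for $r>0$. If $\psi_1'\geq0$ everywhere, then $rk\geq\psi_1$ would stay away from zero at infinity. So $\psi_1'<0$ at some point. For small $\sigma$ we then have $\psi'<0$ at that point, and Lemma \ref{lempsi} applies.
\end{proof}

From now on we fix the solution with parameter
$$\sigma_*=\sup\big((0,2)\setminus I_w\big).$$
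By Lemma \ref{lemopen}, $0<\sigma_*\leq2-\sqrt2$, and $\sigma_*$ lies in neither $I_w$ nor $I_A$. Hence $\tau_{\sigma_*}=\infty$.

\begin{prop}\label{prop}
This solution has the following properties.

\noindent (a) $1/\sqrt2<w(0)\leq w<5/4$, \ $0<A<3/5$, \ and $\xi<\sqrt2$.

\noindent (b) $0<\kappa\leq2\gamma'$ \ and \ $\kappa\leq s/r$.

\noindent (c) $-1/9\leq\delta\leq2/9$.

\noindent (d) The function $\partial_\sigma y|_{\sigma=\sigma_*}$ has at most one zero in $(0,\infty)$.
\end{prop}
\begin{proof}
(a) Let $Z=2w+A-2$. Then $Z(0)=0$ and $Z_\tau=(2-\tau)w_\tau$, so $Z\geq0$ on $[0,2]$. There $(1+w)\delta=G+Z\geq0$, which for $\tau>0$ means $w^2(4-\xi)\geq2$. If $w(0)^2=1/2$, then $w_\tau(0)=0$ by \eqref{init}, and this inequality fails for small $\tau$. So $w(0)>1/\sqrt2$. The rest follows from \eqref{reg}, from $A\leq\sigma_*$, and from $\xi w<1$.

(b) The first two inequalities follow from \eqref{N} and Lemma \ref{lempsi}. The third is equivalent to $f\kappa/c\leq w$. For $\tau\leq2$, equation \eqref{N} gives $f\kappa/c-w=-Z-2S^2(1+w)\leq0$. For $\tau\geq2$, the bound $\kappa\leq4k/b^2$ gives
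$$\frac{f\kappa}c\leq\frac{4A}{b^2}\leq\frac Ay\leq\frac3{10w}<w .$$

(c) By (a),
$$\delta\geq\frac\xi{2+\xi}-\frac{2\xi}{4+\xi}=-\frac{\xi^2}{(2+\xi)(4+\xi)}\geq-\frac{2}{10+6\sqrt2}>-\frac19 .$$
If $\xi\leq4/5$, then $2S^2\leq1/3$. Since $\alpha\leq2\gamma<\pi/2$, we get $\delta\leq2S^2(1-2S^2)\leq2/9$. If $\xi\geq4/5$, then $2S^2\geq1/3$ and $s^2=\eta^2/(\xi+\eta^2)\leq5/9$. Again $\delta\leq2/9$.

(d) For $\sigma\in(\sigma_*,2)\subset I_w$, let $d_\sigma=y_\sigma-y_{\sigma_*}$ on $[0,\tau_\sigma]$. It is positive at $0$, and its zeros are simple by uniqueness for \eqref{w}. Its derivative at $\tau_\sigma$ is negative, because $w_\sigma$ vanishes there. Let $\mathcal I(\sigma)$ be the number of zeros of $d_\sigma$ in $[0,\tau_\sigma]$, increased by one if $d_\sigma(\tau_\sigma)>0$.

As $\sigma$ varies, a zero can enter or leave only through $\tau_\sigma$, and the added term compensates for this. So $\mathcal I$ is constant. As $\sigma\to2$ we have $\tau_\sigma\to0$ by \eqref{init}, and hence $\mathcal I\equiv1$.

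As $\sigma\to\sigma_*$ we have $\tau_\sigma\to\infty$, and $d_\sigma/(\sigma-\sigma_*)\to\partial_\sigma y$ locally in $C^1$. The limit is a nonzero solution of a linear second order equation, so it changes sign at each zero. Two zeros would give $\mathcal I\geq2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.}
Consider the total space of the Hopf line bundle,
$$\{(x,p)\in\R^4\times\S^2:\ x=0\ \text{ or }\ \Phi(x/|x|)=p\}.$$
It is diffeomorphic to $\mathbb{CP}^2$ minus a point. The map $(x,p)\mapsto(x,\sqrt{y(|x|^2)}\,p)$ is a smooth proper embedding of it into $\R^7$. Its image $M$ satisfies \eqref{ss} for $x\neq0$, and hence everywhere. We have $|H|=k>0$. The remaining assertions follow from Lemma \ref{leminf} and Proposition \ref{prop}, with $\beta^2=w_\infty$. \qed

\section{The second variation}

By \eqref{B} and Proposition \ref{prop}, $|B|$ is bounded on $M$. So $Q$ is continuous on the weighted space $H^1$. The sphere $\{r=0\}$ has codimension two in $M$, and hence zero capacity. Thus normal fields with compact support in $\{r>0\}=(0,\infty)\times\S^3$ are dense in $H^1$, and we may estimate the index of $Q$ on such fields.

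On this set $\rho\,d\mathrm{vol}=\mu\,dt\,dg$, where $\mu=rb^2e^{-R^2/2}$. From now on $\int$ stands for $\int_0^\infty(\cdot)\,\mu\,dt$. For a positive function $\omega(t)$, put
$$\L_\omega h=\frac{(\omega\mu h')'}{\omega\mu},\qquad \L=\L_1,\qquad T=\frac{C^2}{S^2}=\frac4\xi .$$
The drift Laplacian $\Delta-X^T\cdot\nabla$ of $M$ sends $X$ to $-X$ and $R^2$ to $8-2R^2$. Since $1/r^2=(1+T)/b^2$, this gives
\begin{equation}\label{coord}
\L r=\Big(\frac{3+T}{b^2}-1\Big)r,\qquad \L f=\Big(\frac8{b^2}-1\Big)f,\qquad \L R^2=8-2R^2 .
\end{equation}

We first work in $\R^7$. Write $W=\phi\nu+\phi_2\nu_2+\phi_3\nu_3$. By \eqref{conn},
\begin{align*}
|\nabla W|^2={}&\phi'^2+\sum_a\phi_a'^2+\frac1{r^2}(D_1\phi)^2\\
&+\frac1{r^2}\Big[\big(D_1\phi_2-(1+S^2)\phi_3\big)^2+\big(D_1\phi_3+(1+S^2)\phi_2\big)^2\Big]\\
&+\frac1{b^2}\sum_a\Big(D_a\phi-\frac{2P}b\phi_a\Big)^2+\frac1{b^2}\sum_{a,a'}\Big(D_a\phi_{a'}+\frac{2P}b\delta_{aa'}\phi\Big)^2 .
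\end{align*}
By \eqref{B}, $\sum\langle B_{ij},W\rangle^2$ is a combination of $\phi^2$ and $\phi_2^2+\phi_3^2$, with coefficients depending only on $t$.

Complexify, and set $\phi_\pm=(\phi_2\pm i\phi_3)/\sqrt2$ and $D_\pm=(D_2\pm iD_3)/\sqrt2$. We say that a function $Y$ on $\S^3$ has \emph{type} $(l,q)$ if it is a spherical harmonic of degree $l$ with $D_1Y=-iqY$. Here $q\in\{-l,-l+2,\dots,l\}$, and each type has dimension $l+1$. Put $\Lambda=l(l+2)$. The function $D_\pm Y$ has type $(l,q\pm2)$, and
$$\|D_\pm Y\|=a_\pm\|Y\|,\qquad 2a_\pm^2=\Lambda-q(q\pm2).$$

A field of \emph{mode} $(l,q)$ has the form
$$\phi=p(t)Y,\qquad \phi_\pm=p_\pm(t)Y_\pm .$$
Here $Y$ and $Y_\pm$ have unit norm and types $(l,q)$ and $(l,q\pm2)$, with $D_\pm Y=a_\pm Y_\pm$. A component whose type does not exist is absent. So $|q|\leq l+2$ and $q\equiv l$ modulo $2$.

Integrating over $\S^3$, we find that $Q$ is the orthogonal sum of $l+1$ copies of each of the forms
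\begin{equation}\label{Q}
Q_{l,q}=\int\Big[p'^2+Vp^2+\sum_\pm\Big(p_\pm'^2+V_\pm p_\pm^2-\frac{8Pa_\pm}{b^3}\,pp_\pm\Big)\Big].
\end{equation}
The potentials are
$$V=U+\frac{\Lambda+q^2T}{b^2},\qquad V_\pm=\hat U+\frac{\Lambda-8\mp4q+q(q\pm2)T}{b^2},$$
where $U$ and $\hat U$ do not depend on $(l,q)$. Indeed, the angular derivatives contribute
$$\frac{q^2}{r^2}+\frac{\Lambda-q^2}{b^2}\quad\text{to }V,\qquad \frac{(q\pm C^2)^2}{r^2}+\frac{\Lambda-(q\pm2)^2}{b^2}\quad\text{to }V_\pm ,$$
and we have absorbed $C^4/r^2+4/b^2$ into $\hat U$. We will not need formulas for $U$ and $\hat U$. The coefficients are real, so we take $p,p_\pm$ real. Changing the sign of $q$ interchanges $p_+$ and $p_-$, so we assume $q\geq0$.

\begin{lemma}\label{lemsol}
The following are solutions of $LW=\lambda W$:
\begin{align*}
&\text{mode }(1,1):&&(p,p_-)=(s,\ \sqrt2\,C),&&\lambda=1,\\
&\text{mode }(2,0):&&(p,p_+,p_-)=(c,\ S,\ S),&&\lambda=1,\\
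&\text{mode }(2,0):&&(p,p_+,p_-)=(0,\ fS,\ -fS),&&\lambda=0,\\
&\text{mode }(3,1):&&(p,p_+,p_-)=(P,\ \sqrt{3/2}\,bS^2,\ b/\sqrt2),&&\lambda=0 .
\end{align*}
Mode $(1,1)$ also contains a nonzero $H^1$ solution with $\lambda=0$.
\end{lemma}
\begin{proof}
We use \eqref{eig}. Let $Y_1=\langle v_1,g\rangle$ and $Y_2=\langle v_2,\Phi(g)\rangle$. The normal part of $(-v_1,0)$ has $\phi=sY_1$ and $\phi_a=CD_aY_1$. The normal part of $(0,v_2)$ has $\phi=cY_2$ and $\phi_a=\frac12SD_aY_2$. These give the first two lines. The rotation $(0,v_2\times f\Phi)$ gives the third.

The rotation $(-fY_2v_1,\ rY_1v_2)$ has
$$\phi=PY_1Y_2,\qquad \phi_a=\frac b2\big(C^2Y_2D_aY_1+S^2Y_1D_aY_2\big).$$
By linearity, $Y_1$ may be any function of type $(1,1)$, and $Y_2$ any function of type $(2,0)$. Take $Y_2=Y_1D_-Y_1$. Then $Y=Y_1Y_2=\frac13D_-(Y_1^3)$ has type $(3,1)$, and
$$D_+Y_1=0,\qquad Y_1D_+Y_2=D_+Y,\qquad Y_2D_-Y_1=Y_1D_-Y_2=\tfrac12D_-Y .$$
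Since $a_+=\sqrt6$ and $a_-=\sqrt8$, we obtain the fourth line. Finally, take $Y_2$ to be $|Y_1|^2$ minus its mean. Then $Y_1Y_2$ is not orthogonal to $Y_1$, so the rotation has a nonzero component of mode $(1,1)$.
\end{proof}

We use the classical ground state substitution in two forms. For positive $h$ and $p\in C_c^\infty(0,\infty)$,
\begin{equation}\label{hardy}
\int\omega\Big(p'^2+\frac{\L_\omega h}{h}\,p^2\Big)=\int\omega h^2\Big(\frac ph\Big)'^{\,2}\geq0 .
\end{equation}
Next, let $(h,h_\pm)$ be a positive solution of $LW=\lambda W$ in mode $(l,q)$, and write $p=hv$ and $p_\pm=h_\pm v_\pm$. Then
\begin{equation}\label{gs}
\begin{aligned}
Q_{l,q}={}&\int h^2(v'^2-\lambda v^2)+\sum_\pm\int h_\pm^2(v_\pm'^2-\lambda v_\pm^2)\\
&+\sum_\pm\int\frac{4Pa_\pm}{b^3}\,hh_\pm(v-v_\pm)^2 .
\end{aligned}
\end{equation}
We also need a one-dimensional Poincar\'e inequality in the style of Chen and Wang \cite{CW}.

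\begin{lemma}\label{lemP}
Suppose that $\omega\mu h'\to0$ at $0$ and at $\infty$, and that $\ell=-\L_\omega h$ has $\ell'>0$. Assume that $1$ and $\ell$ are integrable against $\omega\mu$. If $z\in C_c^\infty(0,\infty)$ and $\int\omega z=0$, then
$$\int\omega z^2\leq\int\omega\,\frac{h'}{\ell'}\,z'^2 .$$
\end{lemma}
\begin{proof}
Normalize $\omega\mu\,dt$ to be a probability measure. The left side is the integral of $(z(t_2)-z(t_1))^2$ over $\{t_1<t_2\}$. By Cauchy's inequality,
$$(z(t_2)-z(t_1))^2\leq(\ell(t_2)-\ell(t_1))\int_{t_1}^{t_2}\frac{z'^2}{\ell'}\,dt .$$
Since $\ell$ has mean zero, the integral of $\ell(t_2)-\ell(t_1)$ over $\{t_1<t<t_2\}$ equals $\int_t^\infty\ell\omega\mu\,dt=(\omega\mu h')(t)$. Now apply Fubini's theorem.
\end{proof}

Take $\omega=1$ and $h=R^j$ with $0<j\leq2$. By \eqref{coord},
$$\ell=jR^j-j(j+2)R^{j-2}-j(2-j)k^2R^{j-4}.$$
The function $k^2R^{j-4}$ decreases, so $\ell'/h'\geq j+(4-j^2)/R^2$. Choosing $j=2$ and $j=10/7$, we obtain, whenever $\int z=0$,
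\begin{equation}\label{poin}
\int z^2\leq\frac12\int z'^2,\qquad \int z^2\leq\frac7{10}\int\frac{z'^2}{1+4/(3R^2)} .
\end{equation}

\section{Stability of the solution}

\begin{lemma}\label{lemhigh}
If $(l,q)$ is not one of $(0,0)$, $(1,1)$, $(2,0)$, then $Q_{l,q}\geq0$.
\end{lemma}
\begin{proof}
The third line of Lemma \ref{lemsol} says that $\L(fS)=\hat UfS$. The second line says that
$$\L c=\Big(U+1+\frac{8-16S^2(1+w)}{b^2}\Big)c .$$
Combining this with \eqref{coord} and $f'c'=-s^2\kappa\leq0$, we get
$$\L(fc)\leq\Big(U+\frac{16-16S^2}{b^2}\Big)fc .$$
So \eqref{hardy} yields
\begin{equation}\label{two}
\int(p_\pm'^2+\hat Up_\pm^2)\geq0,\qquad \int(p'^2+Up^2)\geq\int\frac{16S^2-16}{b^2}\,p^2 .
\end{equation}
Put
$$N_0=\Lambda+q^2T-16+16S^2,\qquad N_\pm=\Lambda-8\mp4q+q(q\pm2)T .$$
We have $16P^2/b^2\leq16R^2/b^2=4+12S^2$. By \eqref{Q} and \eqref{two}, $Q_{l,q}\geq0$ holds provided that $N_\pm>0$ and
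\begin{equation}\label{crit}
N_0\geq(4+12S^2)\sum_\pm\frac{a_\pm^2}{N_\pm}.
\end{equation}

\emph{Case $q=0$, $l\geq4$.} Here $\Lambda\geq24$, and the sum in \eqref{crit} equals $\Lambda/(\Lambda-8)\leq3/2$. Since $N_0\geq8+16S^2\geq6+18S^2$, inequality \eqref{crit} holds.

\emph{Case $q\geq2$.} If $l=q-2$, only $p_-$ is present, and $N_-\geq0$ suffices. Otherwise $l\geq q$ and $\Lambda\geq8$. By Proposition \ref{prop}(a), $T>2\sqrt2$. Thus
$$N_-\geq\Lambda\geq2a_-^2,\qquad N_+-2a_+^2=(q+2)\big(q(T+1)-4\big)>0 .$$
So the sum in \eqref{crit} is at most $1$. Since $N_0\geq4T-8+16S^2$, it is enough to have $T+S^2\geq3$. This holds because $S^2=1/(1+T)$ and $T>14/5$.

\emph{Case $q=1$, $l\geq3$.} Lemma \ref{lemsol} and \eqref{gs} give $Q_{3,1}\geq0$. For $l\geq5$ we have $a_\pm\geq4$, while the values $a_\pm^0$ for $l=3$ exceed $2$. Hence
$$0\leq a_\pm-a_\pm^0=\frac{\Lambda-15}{2(a_\pm+a_\pm^0)}\leq\frac{\Lambda-15}{12}.$$
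As $P\leq b$, we obtain
$$Q_{l,1}-Q_{3,1}\geq\int\frac{\Lambda-15}{b^2}\Big[p^2+p_+^2+p_-^2-\frac23|p|\big(|p_+|+|p_-|\big)\Big]\geq0 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem00}
The form $Q_{0,0}$ has index at most one.
\end{lemma}
\begin{proof}
Only $p$ is present. Varying $\sigma$ gives a family of solutions of \eqref{ode}. Its normal velocity at $\sigma_*$ is $h\nu$, where $h=c\,\partial_\sigma y/(2f)$. So $\L h=Uh$. By Proposition \ref{prop}(d), $h$ has at most one zero, and such a zero is simple. If $p$ vanishes there, then $p/h$ is smooth and $Q_{0,0}=\int h^2(p/h)'^2\geq0$. This is at most one linear condition on $p$.
\end{proof}

\begin{lemma}\label{lem11}
The form $Q_{1,1}$ has index at most one.
\end{lemma}
\begin{proof}
Write $p=sv$ and $p_-=\sqrt2Cv_-$. By \eqref{gs},
$$Q_{1,1}\geq\int s^2(v'^2-v^2)+2\int C^2(v_-'^2-v_-^2).$$
Let $\omega=\sin^22\gamma$, and impose the two conditions $\int v_-=0$ and $\int\omega v=0$. Since $C^2=4/(4+\xi)>2/3$, the first inequality in \eqref{poin} gives
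$$\int C^2v_-^2\leq\frac34\int C^2v_-'^2 .$$

For $v$ we apply Lemma \ref{lemP} with $h=R^2$. By \eqref{der} and \eqref{coord},
$$\ell=2R^2-8-4\,\frac Pr\cdot\frac kf\cdot\cos2\gamma .$$
The functions $k/f$ and $\cos2\gamma$ are positive and decreasing. By Proposition \ref{prop}(b),
$$(P/r)'=k(r\kappa-s)/r^2\leq0 .$$
Hence $\ell'\geq2h'$, and $\int\omega v^2\leq\frac12\int\omega v'^2$.

We now compare $\omega$ with $s^2$. We have $s^2\leq\omega$ by \eqref{reg}, and
$$\frac{s^2}\omega-\frac12=c^2\Big(w^2-\frac12+\frac{\eta^2}{16}\Big)\geq\frac49\Big(w(0)^2-\frac12\Big)>0 .$$
It follows that $\int s^2v'^2\geq(1+\varepsilon)\int s^2v^2$ for some $\varepsilon\in(0,1/3)$.

Thus $Q_{1,1}\geq\varepsilon\int(p^2+p_-^2)$ on a subspace of codimension two of the test functions. By density, $Q_{1,1}$ cannot be nonpositive on a three-dimensional subspace of $H^1$. If its index were at least two, adding the Jacobi field of Lemma \ref{lemsol} would produce such a subspace.
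\end{proof}

\begin{lemma}\label{lem20}
The form $Q_{2,0}$ has index at most one.
\end{lemma}
\begin{proof}
Here $V_\pm=\hat U$ and $a_\pm=2$. The difference $p_+-p_-$ decouples, and its contribution is nonnegative by \eqref{two}. So we may take $p=cv$ and $p_+=p_-=Sv_+$. Set
$$\varpi=c^2+2S^2=1-\delta,\qquad \theta=\frac{c^2}\varpi,\qquad \omega=\varpi\theta(1-\theta)=2S^2\theta ,$$
and use the unknowns $z=\theta v+(1-\theta)v_+$ and $d=v-v_+$. Then \eqref{gs} becomes
\begin{equation}\label{Q20}
Q_{2,0}=\int\varpi\big[(z'-\theta'd)^2-z^2\big]+\int\omega\Big[d'^2+\Big(\frac{8\varpi(1+w)}{b^2}-1\Big)d^2\Big].
\end{equation}
We show that $Q_{2,0}\geq0$ under the single condition $\int z=0$.

\emph{Step 1.} By Proposition \ref{prop}(c), $7/9\leq\varpi\leq10/9$. So the second inequality in \eqref{poin} gives
$$\int\varpi z^2\leq\int\frac{\varpi z'^2}{1+4/(3R^2)}\leq\int\varpi\Big[(z'-\theta'd)^2+\frac34R^2\theta'^2d^2\Big].$$
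Hence the first integral in \eqref{Q20} is at least $-\int\omega\mathcal Ed^2$, where
$$\mathcal E=\frac{3R^2\theta'^2}{4\theta(1-\theta)} .$$

\emph{Step 2.} We estimate $\mathcal E$. By Proposition \ref{prop}(b),
$$0\leq-\frac{\theta'}{\theta(1-\theta)}=2\gamma'\frac CS+2\kappa\frac sc\leq2\gamma'\frac CS(1+\eta).$$
Since $\gamma'=Cc(1-\eta)/b$, it follows that
$$b^2\mathcal E\leq6R^2(C^2\theta)^2(1-\eta^2)^2 .$$
Now $R^2=(1+\xi)y$. The quantity $1/(C^2\theta)=1+\frac34\xi+\frac12\eta^2$ is the arithmetic mean of $1+\xi$ and $1+\frac12\xi+\eta^2$. Therefore
$$b^2\mathcal E\leq\frac{6y(1-\eta^2)^2}{1+\frac12\xi+\eta^2}.$$
By Proposition \ref{prop}(a), $\xi\geq\frac45\eta$ and
$$(1+y)y(1-\eta)^2=A(1-\eta+A)\leq\tfrac35\big(\tfrac85-\eta\big).$$
Hence
\begin{equation}\label{E}
(1+y)b^2\mathcal E\leq\frac{18}5\cdot\frac{(\frac85-\eta)(1+\eta)^2}{1+\frac25\eta+\eta^2}\leq\frac{36}5 .
\end{equation}
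The last step is equivalent to $2-7\eta+12\eta^2+5\eta^3\geq0$, which holds because $7^2<4\cdot2\cdot12$.

\emph{Step 3.} Apply \eqref{hardy} to $d$, with $h=\sqrt{1+y}$. From \eqref{coord} and \eqref{id},
$$\L_{S^2}f=\Big(\frac{8c^2(1+w)}{b^2}-1\Big)f .$$
As $\theta'\leq0$ and $h'\geq0$, we have
$$\frac{\L_\omega h}h\leq\frac{\L_{S^2}h}h=\frac y{1+y}\Big(\frac{8c^2(1+w)}{b^2}-1\Big)+\frac{s^2}{(1+y)^2}.$$
Together with Step 1, this gives
$$Q_{2,0}\geq\int\frac{\omega\,\mathcal F\,d^2}{(1+y)b^2},$$
where
$$\mathcal F=8\varpi(1+w)+\big[16yS^2(1+w)-b^2\big]-\frac{b^2s^2}{1+y}-(1+y)b^2\mathcal E .$$

We bound the first three terms of $\mathcal F$, using Proposition \ref{prop}(a) and \eqref{reg}. For the first,
$$8\varpi(1+w)=8+8wc^2(1-\eta)+\frac{16\eta(1+w)}{4w+\eta}\geq8+3(1-\eta)+6\eta .$$
For the second,
$$16yS^2(1+w)-b^2=y\,\frac{\xi(8-\xi)-16(1-\eta)}{4+\xi}\geq-4A\geq-\frac{12}5 .$$
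For the third, $4w+\eta\leq4+2\eta\leq4(1+\eta w)$, and so
$$\frac{b^2s^2}{1+y}\leq(4+\xi)s^2=\frac{\eta(4w+\eta)}{1+\eta w}\leq4\eta .$$
With \eqref{E}, we conclude that $\mathcal F\geq11-\eta-\frac{12}5-\frac{36}5\geq\frac25>0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}.}
The mode $(0,0)$ occurs once, each of the modes $(1,\pm1)$ occurs twice, and the mode $(2,0)$ occurs three times. By Lemmas \ref{lemhigh}--\ref{lem20}, the index of $Q$ in $\R^7$ is at most $1+4+3=8$.

In $\R^{4+m}$, each of the $m-3$ additional normal directions contributes the scalar form $\int_M(|\nabla\phi|^2-\phi^2)\rho$. For $\phi=p(t)Y$ with $Y$ of type $(l,q)$, this form equals
$$\int\Big[p'^2+\Big(\frac{\Lambda+q^2T}{b^2}-1\Big)p^2\Big].$$
If $q\neq0$, it is nonnegative by \eqref{coord} and \eqref{hardy} with $h=r$. If $q=0$ and $l\geq2$, the same holds with $h=f$. If $l=0$, it has index at most one by \eqref{poin}.

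Hence the index of $Q$ in $\R^{4+m}$ is at most $m+5$. On the other hand, $H$ and the fields $V^N$, $V\in\R^{4+m}$, span a space of dimension $m+5$, since the formulas in Lemma \ref{lemsol} show that $V^N\not\equiv0$ for $V\neq0$. By \eqref{eig}, this space is $L$-invariant and $Q$ is negative definite on it. A field orthogonal to it with $Q(W)<0$ would raise the index to at least $m+6$. So $M$ is $F$-stable. \qed

\end{document}
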